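\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[sort]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cala{\mathcal{A}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Counting the X-rays of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The X-ray of a permutation is the list of antidiagonal sums of its matrix. Bebeacua, Mansour, Postnikov and Severini asked how many different X-rays there are. We show that the number is asymptotic to a constant times $(27/4)^nn^{-5/2}$, and that the number of vectors that are sums of two permutations is asymptotic to a constant times $2^nn^{n-2}$. Recognizing an X-ray is NP-complete. Nevertheless, a random sequence that obeys the obvious linear constraints is an X-ray with probability tending to a limit strictly between $0$ and $1$, and almost every failure can be seen near one of the two ends. The proof combines a comparison with independent random variables and an exact matching theorem.
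\end{abstract}

\section{Introduction}\label{sec1}

Discrete tomography asks what can be learned about a finite set from the number of its points on each line of a parallel family. Permutation matrices give one of the simplest cases. Their row and column sums carry no information, so add along the antidiagonals:
\begin{equation*}
\begin{pmatrix}0&1&0&0\\0&0&0&1\\1&0&0&0\\0&0&1&0\end{pmatrix}
\quad\longmapsto\quad 0110110.
\end{equation*}

\begin{defn}
The \textit{X-ray} of a permutation $\pi$ of $[n]=\{1,\dots,n\}$ is $(m_2,\dots,m_{2n})$, where $m_j=\#\{i:i+\pi(i)=j\}$. Let $X_n$ be the number of different X-rays. Let $\Sigma_n$ be the number of different vectors $\sigma+\tau\in\ZZ^n$, with $\sigma$ and $\tau$ permutations of $[n]$.
\end{defn}

\begin{example}
The six permutations of $[3]$ have five X-rays,
\begin{equation*}
10101,\ 10020,\ 02001,\ 01110,\ 00300.
\end{equation*}
The sequence $X_n$ begins $1,2,5,16,59,246,1105,5270$. It also counts the monomials in the permanent of the generic Hankel matrix $(t_{i+j})$.
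\end{example}

An X-ray is determined by the sorted list $s_1\leq\dots\leq s_n$ of the numbers $i+\pi(i)$. Call such a list \textit{realizable}. A vector is a sum of two permutations exactly when its sorted version is realizable. Any $k$ cells in different rows and columns have coordinates adding to at least $k(k+1)$, so
\begin{equation}
s_1+\dots+s_k\geq k(k+1)\quad(1\leq k\leq n),\qquad\text{with equality for }k=n.
\label{11}
\end{equation}
Call a nondecreasing integer sequence satisfying \eqref{11} \textit{admissible}. Not every admissible sequence is realizable; the first exception is $(5,5,5,9,9,9)$. This raises three questions:
\begin{itemize}
\item How fast do $X_n$ and $\Sigma_n$ grow?
\item What is the chance that an admissible sequence is realizable?
\item When it is not, what goes wrong?
\end{itemize}

Section~\ref{sec2} states the answers. There are constants $c_1,c_2>0$ with
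\begin{equation}
X_n\sim c_1\Big(\frac{27}4\Big)^nn^{-5/2},\qquad \Sigma_n\sim c_2\,2^nn^{n-2}.
\label{12}
\end{equation}
The chance of being realizable tends to a limit in $(0,1)$. Outside an event of arbitrarily small probability, realizability is decided by a bounded number of the smallest and largest entries.

Section~\ref{sec3} proves a matching theorem: a long interval of integers can be split into pairs with prescribed sums, provided the sums have the right total, look random, and contain one fixed finite pattern.

Section~\ref{sec4} lays such intervals in two overlapping courses, like bricks. This extends any solution of the problem at the two ends of a typical sequence to a permutation.

Section~\ref{sec5} shows that most admissible sequences are typical. Their multiplicities $m_j$ are independent variables conditioned on an event of probability of order $n^{-5/2}$. For features of the first $L$ variables the conditioning costs only a power of $L$, so strong tail bounds survive it. Section~\ref{sec6} lists some problems that remain.

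\paragraph{Literature review}
The problem of counting X-rays was posed by \citet[Sect.~2]{bmps}. The two sequences are A019589 and A175176 in the \citet{oeis}. To our knowledge even the exponential growth rate of $X_n$ was not known. Modulo $n$ there is a complete answer: \citet{hall} showed that the total is the only obstruction. Over the integers, deciding realizability is NP-complete \citep{yu,brunetti}. Most later work concerns the conjecture of \citet{bmps} that admissible sequences with distinct entries are realizable; see \citet{nordh}, \citet{brualdi} and \citet{davis}. \citet{li} recently proved its relaxation to doubly stochastic matrices. Sequences with distinct entries are an exponentially small part of those counted here.

Several methods below are borrowed. Counting by rotation goes back to Pollak for parking functions \citep{foata} and to Kleitman for score sequences. Our count of admissible sequences follows the treatment of tournaments by \citet{claesson}, \citet{kolesnik} and \citet{bassan}. Passing tail bounds from independent variables to a conditioned family, whose probability is known by rotation, is the method of \citet[Sect.~2.2]{dh} for parking functions. Section~\ref{sec3} uses iterative absorption \citep{glock}; see \citet{bowtell} and \citet{muyesser} for absorption in related additive problems. The main results that we quote are a rounding theorem of \citet{kahn} and limit theorems of \citet{dw}. They are stated where they are used.

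\paragraph{Conventions}
Multisets are counted with multiplicity, $\uplus$ is their sum, and $\mu_V(j)$ is the multiplicity of $j$ in $V$. The letter $C$ denotes positive constants that may change from line to line.

\section{The number of X-rays}\label{sec2}

For an admissible sequence $s$, put $s_0=0$ and
\begin{equation*}
x_k=s_k-2k,\qquad S_k=x_1+\dots+x_k,\qquad m_j=\#\{k\geq1:s_k=j\}.
\end{equation*}
Then \eqref{11} says that $S_k\geq0$ and $S_n=0$. All entries lie in $[2,2n]$. The \textit{mirror image} $\bar s_k=2n+2-s_{n+1-k}$ has $\bar S_k=S_{n-k}$. It is admissible, and it is realizable if and only if $s$ is.

\begin{defn}
A \textit{packing} is a finite multiset of pairs $\{a,b\}$ of positive integers, with $a=b$ allowed, in which no integer is used more than twice in all. A multiset is \textit{packable} if it consists of the sums $a+b$ of some packing. An admissible $s$ is \textit{$K$-packable} if $s_1,\dots,s_K$ is packable and so is $\bar s_1,\dots,\bar s_K$.
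\end{defn}

A sequence is realizable if and only if it comes from a packing that uses exactly $[n]\uplus[n]$. Indeed such a packing is a union of cycles, and orienting them gives a permutation. In particular, realizable sequences are $K$-packable for all $K\leq n$.

We treat two models together. In Model 1 every admissible sequence has weight $1$. In Model 2 it has weight $\prod_j1/m_j!$, which corresponds to sorting a uniformly chosen vector with admissible rearrangement. Let $a_n$ be the total weight and $P_n$ the resulting probability measure.

\begin{thm}\label{thm1}
In Model $i$, for $i=1,2$, there is a constant $0<\rho_i<1$ such that
\begin{equation*}
P_n\{s\text{ is realizable}\}\longrightarrow\rho_i.
\end{equation*}
Moreover, for every $K\geq1$,
\begin{equation*}
\limsup_{n\to\infty}P_n\{s\text{ is $K$-packable but not realizable}\}\leq CK^{-1/400}.
\end{equation*}
\end{thm}

Let $b_n$ be the total weight of the $n$-element multisets in $\ZZ/2n\ZZ$ with sum $n(n+1)$, weighted by the same rule. Put $\gamma=27/4$ in Model 1 and $\gamma=2e$ in Model 2.

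\begin{thm}\label{thm2}
We have $a_n\sim e^\lambda b_n/n$, where $\lambda=\sum_{k\geq1}b_k\gamma^{-k}/k$. In Model 1, $b_n\sim\frac1{2n}\binom{3n-1}n$. In Model 2, $b_n=(2n)^{n-1}/n!$ and $\lambda=1/4$. In both, $a_n\gamma^{-n}$ is of order $n^{-5/2}$.
\end{thm}

\begin{cor}
With $\lambda$ taken from Model 1,
\begin{equation*}
X_n\sim\frac{\rho_1e^{\lambda}}{2\sqrt{3\pi}}\Big(\frac{27}4\Big)^nn^{-5/2},\qquad
\Sigma_n\sim\rho_2\,e^{1/4}\,2^{n-1}n^{n-2}.
\end{equation*}
\end{cor}

\begin{remark}
For every $\delta>0$, Theorem~\ref{thm1} gives a test for realizability that reads boundedly many entries and, for large $n$, errs on at most a fraction $\delta$ of the admissible sequences. It never rejects a realizable one.
\end{remark}

The corollary is immediate from the two theorems and Stirling's formula. Theorem~\ref{thm1} is the main result, and its proof is completed in Section~\ref{sec5}. Theorem~\ref{thm2} is a routine variant of the count of score sequences, and we prove it now.

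\begin{proof}[Proof of Theorem~\ref{thm2}]
If $S_k=0$ with $0<k<n$, then $s_k\leq2k$ and $s_{k+1}\geq2k+2$. So $s$ splits into two shorter admissible sequences, the second shifted by $2k$, and the weights multiply. Let $\ell(s)=\#\{k\in[n]:S_k=0\}$, and let $I(t)$ be the generating function of the sequences with $\ell=1$. Then $\sum_{n\geq0}a_nt^n=1/(1-I(t))$.

Lift a multiset counted by $b_n$ to a periodic multiset in $\ZZ$, listed in order with $s_{k+n}=s_k+2n$. Shifting the indices by one changes $s_1+\dots+s_n$ by $2n$, so exactly one indexing has $S_n=0$. With it, $S$ is periodic. Rotating the multiset by $-2k$ replaces $S_i$ by $S_{k+i}-S_k$. The result is the reduction of an admissible sequence exactly when $k$ minimizes $S$, and the number of minimizers modulo $n$ is the value of $\ell$ for that sequence. Counting pairs of a multiset and a minimizer gives
\begin{equation*}
\frac{b_n}n=\sum_s\frac{\operatorname{weight}(s)}{\ell(s)}=[t^n]\sum_{\ell\geq1}\frac{I(t)^\ell}\ell,
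\qquad\text{so}\qquad
\sum_{n\geq0}a_nt^n=\exp\sum_{n\geq1}\frac{b_n}nt^n.
\end{equation*}

In Model 2, $n!\,b_n$ counts the vectors in $(\ZZ/2n\ZZ)^n$ with a given sum. In Model 1, $b_n$ is the average of $\zeta^{-n(n+1)}[t^n](1-t^d)^{-2n/d}$ over the $2n$th roots of unity $\zeta$, where $d$ is the order of $\zeta$. The terms with $d\geq2$ have modulus at most $2^{3n/2}$. This gives the stated forms of $b_n$. In both cases $\beta_n=b_n\gamma^{-n}/n$ is asymptotic to a constant times $n^{-5/2}$.

The $k$-fold convolution of $\beta$ is therefore asymptotic to $k\lambda^{k-1}\beta_n$. Since one of the $k$ parts is at least $n/k$, it is also at most $Ck^{7/2}\lambda^{k-1}n^{-5/2}$. Dominated convergence gives $a_n\gamma^{-n}\sim e^\lambda\beta_n$. Finally, $\sum n^{n-2}e^{-n}/n!=1/2$ gives $\lambda=1/4$ in Model 2.
\end{proof}

\section{Pairing up an interval}\label{sec3}

A \textit{configuration} $(V,Z)$ consists of two finite multisets of integers, the \textit{points} $V$ and the \textit{sums} $Z$, with $\mu_V\leq2$. A \textit{triple} consists of two points $x,y$ and a sum equal to $x+y$. The configuration is \textit{solvable} if it can be partitioned into triples. For this it must be \textit{balanced}: $|V|=2|Z|$, and $V$ and $Z$ have the same total. Removing a triple preserves balance.

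\begin{defn}
The points $V$ are \textit{$(\eps,r)$-uniform} if $\sum_{|j|\leq r}|\mu_V(j)-1|\leq\eps r$. The sums $Z$ are \textit{$(\eps,r)$-uniform} if
\begin{equation}
\sum_{|j|\leq r}\mu_Z(j)^2\leq3r\qquad\text{and}\qquad\Big|\sum_{j\in I}\big(\mu_Z(j)-\tfrac12\big)e^{ijt}\Big|\leq\eps r
\label{31}
\end{equation}
for all real $t$ and all intervals $I\subseteq[-r,r]$. A configuration is $(\eps,r)$-uniform if both parts are.
\end{defn}

\begin{thm}\label{thm3}
There is $0<\eps<1$ with the following property. For every large $r_0$ there is a solvable configuration $(U_0,Z_0)$, in which $U_0$ is a set with $|U_0\cap[-r,r]|\leq\eps r/4$ for all $r\geq0$, such that $(V^*\uplus U_0,Z^*\uplus Z_0)$ can be partitioned into triples whenever $(V^*,Z^*)$ is balanced, lies in $[-R,R]$, and is $(\eps,r)$-uniform for all $r_0\leq r\leq R$.
\end{thm}

The proof takes four lemmas. The first solves a continuous version of the problem, and the second rounds that solution. The third pushes what is left toward the origin. The fourth disposes of a bounded remainder.

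Let $\Omega$ be the hexagon $|x|,|y|,|x+y|\leq1$, and call $x,y,x+y$ the three \textit{coordinates}. The \textit{margins} of a symmetric function $\psi$ on $\Omega$ are $\int\psi(x,y)\,dy$ and $\int\psi(x,z-x)\,dx$. Call a pair $(f,h)$ of functions on $[-1,1]$ \textit{consistent} if
\begin{equation*}
\int f=\int h,\qquad 2\int xf(x)\,dx=\int zh(z)\,dz.
\end{equation*}
Margins are always consistent.

\begin{lem}\label{lem1}
There is $\delta_0>0$ such that the following holds. Let $D\subseteq[-1,1]$ have measure $|D|\leq\delta_0$. Let $(f,h)$ be consistent, with values in $[0,1]$, and equal to $1$ off $D$. Then there is a bounded symmetric $p\geq0$ on $\Omega$, vanishing where two or more coordinates lie in $D$, such that for almost all $x,z\in[-1,1]$,
\begin{equation}
\int p(x,y)f(y)h(x+y)\,dy=1,\qquad\int p(x,z-x)f(x)f(z-x)\,dx=1.
\label{32}
\end{equation}
\end{lem}

\begin{proof}
We begin with two facts about the whole hexagon.

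First, there is a bounded symmetric $p_0$ with margins $(1,1)$ and $\inf p_0>0$. The function $\max(|x|,|y|,|x+y|)$, known from the Colonel Blotto game \citep{gross}, has margins $(1-x^2)/2+x^2+(1-x^2)/2=1$ and vanishes only at the origin. Add a small positive multiple of $\partial_x\partial_y(\partial_x-\partial_y)[xy(x-y)\phi]$, where $\phi$ is smooth, symmetric, supported in the interior of $\Omega$, and equal to $1$ near the origin. This term is symmetric, has zero margins, and equals $4$ near the origin.

Second, every bounded consistent pair $e=(e_1,e_2)$ is the pair of margins of a symmetric $\psi$ with $\|\psi\|_\infty\leq B\|e\|_\infty$, where $B$ is an absolute constant. Define $T:L^2[-1,1]^3\to L^2(\Omega)$ by $T(a,b,c)=a(x)+b(y)+c(x+y)$. Its adjoint takes the three line integrals. Thus $T^*T$ is multiplication by $2-|x|\geq1$ plus an integral operator with bounded kernel, and so it is a self-adjoint Fredholm operator. Applying $\partial_x\partial_y$ to $T(a,b,c)=0$ shows that its null space consists of the triples $(\alpha x+\beta,\ \alpha y+\beta',\ -\alpha z-\beta-\beta')$. By consistency, $(e_1,e_1,e_2)$ is orthogonal to these. Hence $T^*Tu=(e_1,e_1,e_2)$ for some $u$ with $\|u\|_2\leq C\|e\|_2$. The equation itself then gives $\|u\|_\infty\leq C\|e\|_\infty$. Let $\psi$ be the symmetrization of $Tu$.

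Now we construct $p$. At a point with exactly one coordinate in $D$, take the line on which that coordinate is fixed, and the part of that line where the other two coordinates avoid $D$. This part has measure at least $1-2|D|$. Let $p$ be the reciprocal of its measure. This gives \eqref{32} for $x,z\in D$.

On the set $\Omega'$ where no coordinate is in $D$, take $p=p_0+\psi$. With $\psi=0$, the margins of $p(x,y)f(x)f(y)h(x+y)$ are $(f,h)-e$, where $e$ is consistent, vanishes on $D$, and has $\|e\|_\infty\leq C|D|$. We need $\psi$ supported on $\Omega'$ with margins $e$. Apply the second fact and restrict the result to $\Omega'$. The new error is consistent, vanishes on $D$, and has norm at most $2B|D|\,\|e\|_\infty$. For small $\delta_0$, repeating this gives a convergent series whose sum $\psi$ has margins $e$ and $\|\psi\|_\infty\leq C|D|\leq\inf p_0$.
\end{proof}

We use the following theorem of \citet{kahn}. \textit{For each $\delta>0$ there is $\delta'>0$ such that, if the edges of a $3$-uniform hypergraph have nonnegative weights adding to at most $1$ at each vertex and at most $\delta'$ at each pair of vertices, then there is a matching whose size is at least $1-\delta$ times the total weight.}

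\begin{lem}\label{lem2}
Fix a finite union of intervals $D\subseteq[-1,1]$ with $|D|\leq\delta_0$. Consider a sequence of $(\eps,r)$-uniform configurations with $r\to\infty$ and $\eps\to0$. Let $(V,Z)$ be obtained from each by restricting to $[-r,r]$ and deleting some elements that lie in $rD$. Suppose that $|V|-2|Z|=o(r)$ and that the totals of $V$ and $Z$ differ by $o(r^2)$. Then disjoint triples cover all but $o(r)$ elements of $(V,Z)$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. So assume that $r^{-1}\sum\mu_V(j)\delta_{j/r}$ and $2r^{-1}\sum\mu_Z(j)\delta_{j/r}$ converge weakly. The limits have densities $f,h$ that satisfy the hypotheses of Lemma~\ref{lem1}. Take $p$ from that lemma and fix $\delta>0$. Approximate $p$ within $\delta$ in $L^1$ by a symmetric $\tilde p\geq0$ that is a finite linear combination of terms $\one_I(x)\one_J(y)\one_{J'}(x+y)$. Here $I,J,J'\subseteq[-1,1]$ are intervals, at least two of which avoid $D$. With $\tilde p$ in place of $p$, the left sides of \eqref{32} are piecewise continuous and within $\delta$ of $1$ in $L^1$.

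Give each triple $\{x,y,x+y\}$ the weight $(2/r)\tilde p(x/r,y/r)$, treating repeated elements as different vertices. By \eqref{31}, $\mu_Z=O(\sqrt r)$. So the weight at each pair of vertices is $o(1)$, and terms that pair a point with itself are negligible below.

The total weight at a vertex is a linear combination of terms $r^{-1}F*G$. Up to reflection, each of $F$ and $G$ is $\mu_V$ or $2\mu_Z$ restricted to an interval, and the interval of at least one of them, say $G$, avoids $rD$. By uniformity, $G$ is the indicator of its interval plus a function $E$ with $\sup|\hat E|=o(r)$. Also $\|F\|_2=O(\sqrt r)$. Parseval's identity gives $\|r^{-1}F*E\|_2=o(\sqrt r)$. The remaining part of $r^{-1}F*G$ is the rescaled mass that $F$ gives to an interval, and this converges uniformly. So the vertex weights agree with the left sides of \eqref{32} for $\tilde p$, up to an error $o(\sqrt r)$ in $\ell^2$. By Cauchy--Schwarz,
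\begin{equation*}
\sum_{\text{vertices}}|\text{weight at the vertex}-1|\leq(2\delta+o(1))r.
\end{equation*}
Scale down the triples at each overloaded vertex in turn. The total weight is still $|Z|-O(\delta r)$, so Kahn's theorem covers all but $O(\delta r)$ elements. Since $\delta$ was arbitrary, the lemma follows.
\end{proof}

Fix a large integer $M$, with $\theta=1/M\leq\delta_0/14$, and put
\begin{equation*}
W=\{\theta<|x|\leq3\theta\}\cup\{1-3\theta\leq|x|\leq1\}.
\end{equation*}
An \textit{$r$-core} of $(V^*,Z^*)$ is a balanced configuration obtained by restricting to $[-r,r]$ and deleting at most $\theta^7r$ elements, all lying in $rW$.

\begin{lem}\label{lem3}
There are $0<\eps<1$ and $r_1$ such that, if $r\geq r_1$ and $(V^*,Z^*)$ is $(\eps,r)$-uniform, then every $r$-core can be reduced to a $\theta r$-core by removing disjoint triples.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples $(V,Z)$ with $r\to\infty$ and $\eps\to0$.

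We first set some elements aside. For $M-2\leq i\leq M^2-3$ let
\begin{equation*}
T_i=(i\theta^2,\ i\theta^2+\theta^3],\qquad q_i=\lfloor5^{-i}r\rfloor.
\end{equation*}
Each of $\pm rT_i$ contains $(\theta^3/2+o(1))r$ sums of $Z^*$. By \eqref{31} and Cauchy--Schwarz, these take at least $(\theta^6/12-o(1))r$ distinct values. All but $(\theta^7+o(1))r$ of the values occur in both $V$ and $Z$. Since $M$ is large, we can choose $q_i$ such values in $rT_i$ and $q_i$ in $-rT_i$, and reserve one point and one sum at each. Also reserve $q_i$ further pairs of points $\{j,-j\}$ with $j\in rT_i$. These $6q_i$ elements form \textit{reserve $i$}, which is balanced.

Set aside the reserves and everything in $[-\theta r,\theta r]$; reserves $M-2$ and $M-1$ lie in this interval. The elements of the interval are balanced up to the errors allowed in Lemma~\ref{lem2}. So that lemma applies to the rest, with
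\begin{equation*}
D=[-\theta,\theta]\cup W\cup\bigcup_i(T_i\cup-T_i),\qquad|D|\leq14\theta.
\end{equation*}
After removing its triples, only reserves and $o(r)$ other elements remain outside $[-\theta r,\theta r]$.

For $i=M^2-1,\dots,M$ in decreasing order, clear the shell $i\theta^2r<|x|\leq(i+1)\theta^2r$ one element at a time. Match a point $y$ of the shell with a sum $z$ of the same sign from reserve $i-2$. Match a sum $z$ of the shell with a point $y$ of the same sign from reserve $i-2$. In either case complete the triple with the point $z-y$, which satisfies $\theta^2r<|z-y|\leq3\theta^2r$.

This never fails. There are at least $q_{i-2}\sim25\cdot5^{-i}r$ choices, with different values of $z-y$. Only $o(r)$ of these values are missing from $V$, because $W$ avoids $[-\theta,\theta]$. The number of elements treated so far is at most $6\sum_{j\geq i}q_j+o(r)<8\cdot5^{-i}r$, and each of them has spoiled at most two choices.

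Now nothing remains outside $[-\theta r,\theta r]$. Inside it we have used at most $16\cdot5^{-M}r\leq\theta^8r$ elements. They are points $z-y$ or members of reserves $M-2$ and $M-1$, so they lie in $\theta rW$. What remains is a $\theta r$-core, a contradiction.
\end{proof}

\begin{lem}\label{lem4}
Let $Q$ be a balanced configuration and $L>0$. There is a solvable configuration $(U,Z')$ such that $Q\uplus(U,Z')$ can be partitioned into triples. Here $U$ is a set that avoids $[-L,L]$, and its size does not depend on $L$.
\end{lem}

\begin{proof}
Let $Q$ have points $y_1,\dots,y_{2q}$ and sums $z_1,\dots,z_q$. Take integer variables $t_1,\dots,t_q,u_1$ and put
\begin{equation*}
t_{q+i}=z_i-t_i\quad(1\leq i\leq q),\qquad u_{j+1}=u_j+y_j-t_j\quad(1\leq j\leq2q).
\end{equation*}
Balance gives $u_{2q+1}=u_1$. Let $U=\{t_j,u_j:j\leq2q\}$ and $Z'=\{u_j+y_j:j\leq2q\}$. The pairs $\{t_j,u_{j+1}\}$ solve $(U,Z')$. The pairs $\{y_j,u_j\}$ and $\{t_i,t_{q+i}\}$ solve its union with $Q$.

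The $4q$ members of $U$ are nonconstant affine functions of the variables, and they are distinct functions. The only case to check is $u_k-u_j$ for $j<k\leq2q$. If this were constant, the interval $[j,k-1]$ would be closed under $i\leftrightarrow i+q$. It would then contain $q$, and hence $2q$, which is impossible. So generic large values of the variables will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $\eps$ from Lemma~\ref{lem3} and $r_0\geq r_1$. There are finitely many balanced configurations in $[-r_0,r_0]$. Apply Lemma~\ref{lem4} to each, choosing the sets $U$ disjoint and far from the origin, and let $(U_0,Z_0)$ be the union. Now $(V^*,Z^*)$ is an $R$-core of itself. Repeated use of Lemma~\ref{lem3} reduces it to a balanced configuration $Q$ in $[-r_0,r_0]$. Solve $Q$ together with its own part of $(U_0,Z_0)$, and solve the other parts by themselves.
\end{proof}

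\section{From intervals to permutations}\label{sec4}

Fix $\eps$, $r_0$ and $(U_0,Z_0)$ as in Theorem~\ref{thm3}, and a constant $p_*>0$. The values of $r_0$ and $p_*$ are chosen in Section~\ref{sec5}. An integer $c$ is \textit{good up to $R$} for a multiset $Z$ if
\begin{equation*}
Z-2c=Z_0\uplus Z^*,\qquad\text{with the sums $Z^*$ being $(\eps/4,r)$-uniform for }r_0\leq r\leq R.
\end{equation*}

\begin{defn}
An admissible sequence $s$ is \textit{$N$-typical} if the following hold for all integers $N\leq k\leq0.51n$ and $N\leq L\leq1.6n$.
\begin{enumerate}
\item[(T1)] $S_k\geq k^{1.05}$.
\item[(T2)] $\big|\sum_{j\in I}(m_j-\frac12)e^{ijt}\big|\leq|I|^{1/2}\log^2L$ for all real $t$ and all integer intervals $I\subseteq[1,L]$.
\item[(T3)] Every integer interval $I\subseteq[L/2,3L/4]$ with $|I|\geq L^{1/100}$ contains at least $p_*|I|$ numbers $2c$ with $c$ good up to $L/5$ for $s$.
\end{enumerate}
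\end{defn}

For such a sequence let $K=K(s)$ be the first minimizer of $S_k-Nk$ over $0\leq k\leq0.51n$. By (T1) and minimality, when $n$ is large,
\begin{equation}
K\leq N^{20},\quad S_K\leq NK,\quad x_K\leq N\leq x_{K+1},\quad S_k-S_K\geq N(k-K)\ \text{ for }k\leq0.51n.
\label{41}
\end{equation}

\begin{thm}\label{thm4}
Let $N$ be large, let $n$ be large in terms of $N$, and let $s$ and $\bar s$ be $N$-typical. Replace the first $K(s)$ terms of $s$ by any packable multiset with the same size and total. Do the same for the first $K(\bar s)$ terms of $\bar s$. Then the resulting multiset is realizable. In particular, if $s$ is $N^{20}$-packable, it is realizable.
\end{thm}

Three lemmas come first. Lemmas~\ref{lem5} and~\ref{lem6} show that the way in which the first $K$ terms are packed does little harm. They use a variant of the exchange argument of \citet{hall}. Lemma~\ref{lem7} lays one brick.

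The \textit{free slots} of a packing form the infinite multiset in which $j$ has multiplicity $2$ minus the number of times it is used.

\begin{lem}\label{lem5}
Any one sum of a packing can be increased by $1$, keeping the other sums, so that the only change in the free slots is that some $e+1$ is replaced by $e$.
\end{lem}

\begin{proof}
Let $F$ be the free slots. Delete the pair $\{a,b\}$ in question, so that the free slots become $F\uplus\{a,b\}$. The other pairs form paths and cycles. Orient each of these consistently, in such a way that no arc enters $b$. Put $b_0=b$. As long as an arc leaves $b_i+1$, call its head $b_{i+1}$. In-degrees are at most one and $b_0$ has in-degree zero, so the $b_i$ are distinct and the process stops at some $b_l=e\geq1$.

Replace each arc $b_i+1\to b_{i+1}$ by $b_{i+1}+1\to b_i$. The sums are unchanged, and in- and out-degrees are still at most one. The free slots lose $b$ and $e+1$, and gain $b+1$ and $e$. If $e+1\in F$, add the pair $\{a,b+1\}$ and stop. Otherwise $e+1=a$, and the free slots are now $F\uplus\{a-1,b+1\}$. Repeat with $(a-1,b+1)$ in place of $(a,b)$. The first entry decreases and stays positive, so this ends.
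\end{proof}

\begin{lem}\label{lem6}
Let $\Pi_1$ be a packing with $K$ pairs. Let $\Pi_2$ be a packing that uses a multiset $V$ of integers greater than $K$, and whose sums are at most $z_1,z_2,\dots$, respectively. Then the sums of $\Pi_1$ together with the $z_i$ have a packing whose used integers, in increasing order, are termwise at least those of $[K]\uplus[K]\uplus V$.
\end{lem}

\begin{proof}
Let $F$ list the free slots of $\Pi_1$ in increasing order, and let $G$ be the list $K+1,K+1,K+2,K+2,\dots$. Then $F\leq G$ termwise. Take the pairs of $\Pi_2$ in turn. Each occupies two positions in $G$. Pair the entries of $F$ in the same positions, delete these positions from both lists, and raise the new sum to $z_i$ by Lemma~\ref{lem5}. All of this preserves $F\leq G$. At the end, pass to complements.
\end{proof}

Now let $s$ be $N$-typical. Let $\eta>0$ be a small constant, depending only on $\eps$, $U_0$ and $p_*$, and let $N$ be large in terms of all these constants. Fix an integer $d\geq0$, the \textit{deficit}, and put $w_k=\sqrt{S_k-d}$. Call $k$ \textit{smooth} if $N\leq k\leq n/2+1$ and
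\begin{equation}
k^{1/20}\leq w_k\leq k^{9/10},\qquad|x_j|\leq\eta^3w_k\quad\text{for }k\leq j\leq k+3w_k.
\label{42}
\end{equation}

\begin{defn}
A \textit{front} at a smooth $k$ is a multiset $\Lambda$ of $2k$ positive integers with total $s_1+\dots+s_k-d$ and $\mu_\Lambda\leq2$, such that
\begin{itemize}
\item $\mu_\Lambda(j)=2$ for $1\leq j\leq k-(1+\eta)w_k$, and $\mu_\Lambda(j)=0$ for $j>k+(1+\eta)w_k$;
\item $\mu_\Lambda(j)=1$ for all but at most $\eta w_k$ integers $j\in[k-w_k,k+w_k]$.
\end{itemize}
\end{defn}

Fronts exist. With $u=\lfloor w_k\rfloor$ and $e=w_k^2-u^2\in[0,2u]$, the \textit{standard front} is
\begin{equation*}
[k-u-1]\uplus\{k-u+e\}\uplus[k+u].
\end{equation*}

\begin{lem}\label{lem7}
Let $\Lambda,\Lambda'$ be fronts at smooth indices $k,k'$ with
\begin{equation}
(2+3\eta)w_k\leq k'-k\leq(2+4\eta)w_k.
\label{43}
\end{equation}
Then $\Lambda\subseteq\Lambda'$, and $\Lambda'\setminus\Lambda$ can be split into pairs with sums $s_{k+1},\dots,s_{k'}$. The same conclusion holds if, instead of \eqref{43}, all indices in $[k,k']$ are smooth and $k'-k\geq20w_{k'}/\eta$.
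\end{lem}

\begin{proof}
Assume \eqref{43} and write $w=w_k$. By \eqref{42}, $|w_{k'}-w|\leq3\eta^3w$. Hence $k'-(1+\eta)w_{k'}\geq k+(1+\eta)w$, which gives $\Lambda\subseteq\Lambda'$. The points $V=\Lambda'\setminus\Lambda$ and sums $Z=\{s_{k+1},\dots,s_{k'}\}$ are balanced. The points lie within $O(\eta w)$ of $[k-w,k+3w]$, and the set $J$ of integers in this interval with $\mu_V\neq1$ has size $O(\eta w)$. The least and greatest sums are within $O(\eta w)$ of $2k$ and $2k+4w$. Strictly between them, $Z$ agrees with $s$.

Put $\kappa=\eps/100$, and choose $0<\eps'\leq\eps/4$ with $\eps'|u|<1$ for all $u\in U_0$. By (T3) with $L=3k$, at least $p_*\kappa w$ integers $c$ within $\kappa w$ of $k+w$ are good up to $3w$. By the Hardy--Littlewood maximal inequality, only $O(|J|/\eps')$ integers $c$ violate
\begin{equation}
|J\cap[c-r,c+r]|\leq\eps'r\qquad\text{for all }r\geq1.
\label{44}
\end{equation}
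Since $\eta$ is small, one of the good $c$ satisfies \eqref{44}. Then
\begin{equation*}
V-c=V^*\uplus U_0,\qquad Z-2c=Z^*\uplus Z_0,
\end{equation*}
where $(V^*,Z^*)$ is balanced and lies in $[-R,R]$ for $R=(2+3\kappa)w$.

We check uniformity for $r_0\leq r\leq R$. For $V^*$, each of $J$ and $U_0$ contributes an error of at most $\eps r/4$. The two ends contribute at most $8\kappa w+2$, and only when $r\geq w$. The multiset $Z^*$ comes from an $(\eps/4,r)$-uniform one by deleting elements, and within $[-R,R]$ these lie at distance at most $6\kappa w$ from $\pm R$. This too matters only when $r\geq w$. In that case at most $2(3\kappa w+1+\eps r/4)\leq3\eps r/4$ elements of $[-r,r]$ are deleted. So $(V^*,Z^*)$ is $(\eps,r)$-uniform, and Theorem~\ref{thm3} shows that $(V,Z)$ is solvable.

For the last statement, \eqref{42} gives $|w_{j+1}-w_j|\leq\eta^3$ on $[k,k']$. Take steps satisfying \eqref{43} until the distance to $k'$ is at most $20w_{k'}/\eta$. It is then at least $19w_{k'}/\eta$, and $w_j=(1+O(\eta^2))w_{k'}$ on the remaining stretch. This stretch can be cut into nearly equal steps of length between $(2+3.1\eta)w_{k'}$ and $(2+3.9\eta)w_{k'}$, and these satisfy \eqref{43}. Use standard fronts at the intermediate indices.
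\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We first record a consequence of (T2). Let $0\leq j<k\leq0.51n$ and $L=3\max(k,N)$. Then $s_k\leq L$. The open interval from $s_j$ to $s_k$ holds at most $k-j$ terms of $s$, and the closed one holds at least $k-j$. So $\Delta=s_k-s_j$ satisfies $|\Delta/2-(k-j)|\leq1+(\Delta+1)^{1/2}\log^2L$. It follows that $\Delta=O(k-j+\log^4L)$, and then that
\begin{equation}
|x_k-x_j|\leq(k-j)^{1/2}\log^5\max(k,N).
\label{45}
\end{equation}
With \eqref{41}, this gives
\begin{equation}
|x_k-N|\leq(k-K)^{1/2}\log^6N\qquad\text{for }K<k\leq2N^{21}.
\label{46}
\end{equation}
In particular, $N/2\leq x_k\leq2N$ for $K<k\leq K+N^{1.5}$.

\textit{Reaching a first front.} Put $u=\lceil N^{1.1}\rceil$, $g=\lceil N^{0.2}\rceil$ and $T=u(g+1)$. The multisets
\begin{equation*}
[T-u]\uplus\{g,2g,\dots,ug\}\qquad\text{and}\qquad[T+u]\setminus\{g,2g,\dots,ug\}
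\end{equation*}
each have $T$ elements. Their $i$th smallest elements are at most $\lceil ig/(g+1)\rceil$ and $\lceil ig/(g-1)\rceil$. Pair them in order and add $K$ to every integer. The $i$th sum is at most
\begin{equation*}
2(K+i)+\frac{2u}{g-1}+2\leq2(K+i)+\frac N2\leq s_{K+i}.
\end{equation*}
Together with $[K]\uplus[K]$, the integers used form the standard front at $K+T$ for the deficit $d=S_{K+T}-u^2$. By the bounds on $x_k$,
\begin{equation*}
0\leq d\leq S_K+3N^{2.3}\leq2N^{21}.
\end{equation*}

\textit{Smoothness.} For this deficit, every $k$ with $K+T\leq k\leq n/2+1$ is smooth. The bound $w_k\leq k^{9/10}$ follows from \eqref{45}. For the rest of \eqref{42} there are three cases.
\begin{itemize}
\item If $k-K\leq N^{1.5}$, then $w_k\geq u$, because $x_j>0$ for $K<j\leq k$.
\item If $k-K>N^{1.5}$ and $k\leq N^{21}$, then $w_k^2\geq N(k-K)/2$ by \eqref{41}.
\item If $k>N^{21}$, then $w_k^2\geq k^{1.05}/2$ by (T1).
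\end{itemize}
In the first two cases $w_k\geq N^{1.1}\geq k^{1/20}$, and \eqref{46} gives $|x_j|=O(N^{-0.1}w_k)$ for $k\leq j\leq k+3w_k$. In the third, \eqref{45} gives $|x_j|=O(k^{1/2}\log^5k)$, which suffices. The third case applies equally to the deficit $0$.

\textit{Repaying the deficit.} Let $\Lambda$ be the standard front at $k_1=\lfloor n/3\rfloor$ for the deficit $d$. By the first step and Lemma~\ref{lem7}, $\Lambda\setminus([K]\uplus[K])$ has a packing whose sums are at most $s_{K+1},\dots,s_{k_1}$, respectively. Let $s'$ denote the sequence after the replacements, with the terms kept in their positions. Lemma~\ref{lem6} gives a packing of $s'_1,\dots,s'_{k_1}$ whose used multiset $\Lambda_1$ is termwise at least $\Lambda$. The two totals differ by exactly $d$. So $\Lambda_1$ comes from $\Lambda$ by moving at most $d$ elements, each by at most $d$. Since $d\leq2N^{21}$ and $n$ is large, $\Lambda_1$ is a front at $k_1$ for the deficit $0$.

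\textit{Meeting in the middle.} Let $\Lambda_2$ be the standard front at $k_2=\lfloor n/2\rfloor$ for the deficit $0$. Lemma~\ref{lem7} extends our packing to one of $s'_1,\dots,s'_{k_2}$ that uses exactly $\Lambda_2$. The complement of $\Lambda_2$ in $[n]\uplus[n]$, reflected by $j\mapsto n+1-j$, is a front for $\bar s$ at $n-k_2$ with deficit $0$. The same argument applied to $\bar s$ therefore splits this complement into pairs with sums $s'_{k_2+1},\dots,s'_n$.
\end{proof}

\section{Random admissible sequences}\label{sec5}

This section supplies the probability needed for Theorem~\ref{thm1}.

\begin{thm}\label{thm5}
The constants $r_0$ and $p_*$ can be chosen so that the following hold in both models.
\begin{enumerate}
\item[(a)] For $n\geq N$, $P_n\{s\text{ is not $N$-typical}\}\leq CN^{-1/20}$.
\item[(b)] For each $K$, the law of $(s_1,\dots,s_K,\bar s_1,\dots,\bar s_K)$ converges to a probability distribution as $n\to\infty$.
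\end{enumerate}
\end{thm}

Under $P$, let the $m_j$ be independent with mean $1/2$. They are geometric in Model 1, with $P\{m_j=m\}=2\cdot3^{-m-1}$, and Poisson in Model 2. Let $\cala_n$ be the event that $m_1,\dots,m_{2n+1}$ are the multiplicities of an admissible sequence of length $n$. Then $P_n=P(\,\cdot\mid\cala_n)$. Also $P(\cala_n)$ is a constant times $a_n\gamma^{-n}$, which has order $n^{-5/2}$ by Theorem~\ref{thm2}.

Define a Markov chain $\Gamma_j=(H_j,Y_j)$ by
\begin{equation*}
Y_j=Y_{j-1}+\tfrac12-m_j,\qquad H_j=H_{j-1}+Y_j,\qquad\tau=\min\{j\geq1:H_j\leq0\}.
\end{equation*}
Under $P$ it starts at $z_0=(\frac12,-\frac14)$; write $P^z$ for the chain started at $z$. If $m_1,\dots,m_{2n+1}$ are the multiplicities of $s_1\leq\dots\leq s_n$, then for $j\leq2n+1$,
\begin{equation}
H_j=\frac12+\frac{j^2}4-\sum_k(j+1-s_k)^+=\frac12+\min_{0\leq k\leq n}\Big\{S_k+\Big(k-\frac j2\Big)^2\Big\}.
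\label{51}
\end{equation}
Hence $\cala_n=\{\tau>2n+1,\ \Gamma_{2n+1}=(\frac34,\frac14)\}$.

We quote two facts. The first is Theorem 1 of \citet{dw}, which holds for centered steps with a moment of order greater than $2$; see also \citet{bdw}. \textit{Let $z=(h,y)$ with $h>0$, and suppose that the chain can reach the positive quadrant from $z$ before time $\tau$. Then $t^{1/4}P^z\{\tau>t\}$ has a limit $v(z)\in(0,\infty)$. Given $\tau>t$, the pair $(H_t/t^{3/2},Y_t/t^{1/2})$ has a weak limit that does not depend on $z$.} This applies to $z_0$. Our steps are at most $1/2$, so from any other $z$ with $h>0$ to which it does not apply, $\tau$ is bounded. There we put $v(z)=0$.

The second fact is the local limit theorem \citep[Sect.~1.3]{dw}. \textit{The point probabilities of $(\sum_{j\leq t}jm_j,\sum_{j\leq t}m_j)$ on $\ZZ^2$ agree with the corresponding Gaussian density up to a uniform error $o(t^{-2})$.} In particular they are $O(t^{-2})$.

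For $z=(h,y)$ put $\alpha(z)=1+|h|^{1/3}+|y|$.

\begin{lem}\label{lem8}
Let $1\leq L\leq1.6n$. For every event $A$ determined by $m_1,\dots,m_L$, and every state $z$,
\begin{equation}
P_n(A)\leq CL^{1/4}P(A)^{1/2},\qquad P_n\{\Gamma_L=z\}\leq C\alpha(z)L^{-5/2}.
\label{52}
\end{equation}
\end{lem}

\begin{proof}
Let $t_0=\lceil C\alpha(z)^2\rceil$. By the central limit theorem, the chance that $\Gamma_{t_0}\geq z$ in both coordinates is bounded below. This event and $\{\tau>t_0\}$ are both decreasing in the $m_j$. Harris's inequality and monotonicity in the starting point give $P\{\tau>t_0\}P^z\{\tau>t\}\leq CP\{\tau>t\}$. Thus
\begin{equation*}
P^z\{\tau>t\}\leq C\alpha(z)^{1/2}t^{-1/4}.
\end{equation*}

Cut a surviving path from $z$ to $z'=(h',y')$ into thirds. The steps of the last third, read backward, drive a surviving copy of the chain from $(h'-y',-y')$. Given the steps of the outer thirds, the local limit theorem bounds the chance that the middle third connects them. So
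\begin{equation*}
P^z\{\tau>t,\ \Gamma_t=z'\}\leq C\alpha(z)^{1/2}\alpha(z')^{1/2}t^{-5/2}.
\end{equation*}
Apply this between times $L$ and $2n+1$, and divide by $P(\cala_n)$. The powers of $n$ cancel, leaving
\begin{equation*}
P_n(A)\leq CE\big[\alpha(\Gamma_L)^{1/2};\,A,\ \tau>L\big].
\end{equation*}
Since $E\alpha(\Gamma_L)\leq C\sqrt L$, Cauchy--Schwarz gives the first bound. For the second, take $A=\{\Gamma_L=z\}$ and apply the path estimate between times $0$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}(a)]
We may assume that $N$ is large. Work first under $P$. For fixed $I$ and $t$, Bernstein's inequality shows that the sum in (T2) exceeds half its allowed size with probability at most $C\exp(-C^{-1}\log^2L)$. Unless some $m_j$ with $j\leq L$ exceeds $L$, it is enough to consider $t$ in a grid of mesh $L^{-4}$. So the chance that (T2) fails at $L$ decays faster than every power of $L$.

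Extend the $m_j$ to all $j\in\ZZ$. The chance that they are not $(\eps/8,r)$-uniform decays faster than every power of $r$. This follows from the same argument, together with $Em_j^2\leq1$ and Markov's inequality with high moments for the sum of squares. Choose $r_0$ so that, with probability at least $1/2$, they are $(\eps/8,r)$-uniform for all $r\geq r_0$. This fixes $Z_0$. Adding $Z_0$ to the random multiset gives a law that is absolutely continuous with respect to $P$. So $0$ is good up to every $R$ with positive probability. Let $4p_*$ be the smaller of these probabilities in the two models.

The events that $c$ is good up to $L^{1/1000}$ have probability at least $4p_*$. They are independent for values of $c$ spaced more than $2L^{1/1000}$ apart. Split the $c$ into residue classes and apply Hoeffding's inequality. Except with probability smaller than every power of $L$, each interval $I$ in (T3) contains at least $p_*|I|$ numbers $2c$ with $c$ of this kind. By the preceding paragraph, with the same sort of exception, all these $c$ are good up to $L/5$.

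Conditions (T2) and (T3) at $L$ depend only on $m_1,\dots,m_L$. Summing the first bound of \eqref{52} over $L\geq N$ shows that their total chance of failure under $P_n$ is $O(N^{-1})$.

It remains to treat (T1). By \eqref{51}, $S_k\geq H_{2k}-\frac12$, so it is enough to have $H_j\geq j^{1.05}$ for $N\leq j\leq1.2n$. Suppose this fails, and let $j$ minimize $H_j-j^{1.05}$ in that range. If $j$ is not an endpoint, then $Y_j\leq2j^{0.05}$ and $Y_j\geq Y_{j+1}-\frac12\geq-\frac12$. The state $\Gamma_j$ lies in a fixed translate of $\ZZ^2$. So there are $O(j^{1.1})$ possible states, each with $\alpha=O(j^{0.35})$. By \eqref{52} the total probability is at most
\begin{equation*}
C\sum_{j\geq N}j^{1.1+0.35-2.5}\leq CN^{-1/20}.
\end{equation*}
If $j$ is one of the two endpoints, we may assume by (T2) that $|Y_j|\leq1+j^{1/2}\log^2j$. The same count bounds the probability by $Cj^{-0.45}\log^4j$.
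\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}(b)]
Fix a finite word $\omega$, and write $\omega$ also for the event that $m_1,m_2,\dots$ begins with it. If $\omega$ keeps $H$ positive and leads to the state $z_\omega$, put $q(\omega)=P(\omega)v(z_\omega)/v(z_0)$. Otherwise put $q(\omega)=0$. Let $t=\lfloor n/2\rfloor$ and
\begin{equation*}
\nu_\omega(z)=P\{\omega,\ \tau>t,\ \Gamma_t=z\},\qquad\nu(z)=P\{\tau>t,\ \Gamma_t=z\}.
\end{equation*}
We claim that
\begin{equation}
\sum_z|\nu_\omega(z)-q(\omega)\nu(z)|=o(n^{-1/4}).
\label{53}
\end{equation}
This is clear if $q(\omega)=0$. Otherwise fix a small $\delta>0$ and let $t'=\lfloor(1-\delta)t\rfloor$. Replacing $\tau>t$ by $\tau>t'$ changes each measure by a mass $O(\delta n^{-1/4})$. The ratio of the two masses tends to $q(\omega)$. Given $\tau>t'$, the rescaled state $\Gamma_{t'}$ has the same weak limit with or without the condition $\omega$. The last $t-t'$ steps are now free. By the local limit theorem, the two conditional laws of $\Gamma_t$ obey local limit theorems on the same translate of $\ZZ^2$, with the same limiting probability density. By Scheff\'e's lemma their total variation distance tends to $0$. Letting $\delta\to0$ proves \eqref{53}.

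On $\cala_n$ the chain survives for $t$ steps, and so does the chain driven by $m_{2n+1},m_{2n},\dots$. Given that both survive, \eqref{51} shows that the chance of $\cala_n$ is a function $G(z,z')$ of their two final states alone. The local limit theorem for the middle steps gives $G\leq Cn^{-2}$. So the probability that $\cala_n$ holds, with the words $\omega$ and $\omega'$ at its two ends, is
\begin{equation*}
\sum_{z,z'}\nu_\omega(z)\nu_{\omega'}(z')G(z,z')=q(\omega)q(\omega')P(\cala_n)+o(n^{-5/2}).
\end{equation*}
Thus the multiplicities near the two ends converge jointly. By the first bound in \eqref{52}, no mass escapes, and $s_K$ and $\bar s_K$ are tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $K$ be large and $N=\lfloor K^{1/20}\rfloor$. By Theorem~\ref{thm4}, if $n$ is large and $s$ is $K$-packable but not realizable, then $s$ or $\bar s$ is not $N$-typical. These two sequences have the same law, so Theorem~\ref{thm5}(a) gives the bound $CK^{-1/400}$. Smaller $K$ are covered by increasing $C$. By Theorem~\ref{thm5}(b), the chance of being $K$-packable converges for each $K$. Letting $K\to\infty$ shows that the chance of being realizable has a limit $\rho$.

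To see that $\rho<1$, consider the sequences that start with $5,5,5,9,9,9$ and continue with a shifted admissible sequence of length $n-6$. They have probability at least $a_{n-6}/(36a_n)$, which is bounded below by Theorem~\ref{thm2}. A packing of the six initial sums has total $42$, so it must use $[6]\uplus[6]$. The four entries $1,1,2,2$ would then lie in four different pairs of sum $5$, and there are only three. So none of these sequences is realizable.

To see that $\rho>0$, fix a large $N$ such that $s$ and $\bar s$ are both $N$-typical with probability at least $1/2$. For such a sequence, replace the first $K=K(s)$ terms by
\begin{equation*}
2,\ 4,\ \dots,\ 2K-2,\ 2K+S_K.
\end{equation*}
These are the sums of the packing $\{1,1\},\dots,\{K-1,K-1\},\{K,K+S_K\}$. Do the same at the other end. By Theorem~\ref{thm4}, the result is realizable. By \eqref{41}, only boundedly many terms have changed, and their old and new values are within a bounded distance of $2$ or $2n$. So the map is boundedly many-to-one. By (T2), it changes weights by a bounded factor. All these bounds depend only on $N$, and so $\rho>0$.
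\end{proof}

\section{Some open problems}\label{sec6}

We have no closed form for $\rho_1$ or $\rho_2$. The proof shows that the two ends are asymptotically independent, so each constant is the square of the chance that all initial segments of a certain infinite random sequence are packable. Good numerical bounds would be welcome. The exponent $1/400$ in Theorem~\ref{thm1} reflects our estimates, and we do not know the true rate.

The conjecture of \citet{bmps} on sequences with distinct entries is not settled here. It concerns every such sequence, including those for which $S_k$ stays small. Our construction needs $S_k$ to be much larger than $x_k^2$ away from the ends.

The first formula in \eqref{12} counts the monomials in a Hankel permanent. In the determinant, permutations with the same X-ray can cancel. Does a positive proportion of the monomials survive?

\begin{thebibliography}{99}

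\bibitem[B\"ar et~al.(2023)]{bdw}
\textsc{B\"ar, M.}, \textsc{Duraj, J.} and \textsc{Wachtel, V.} (2023).
Invariance principles for integrated random walks conditioned to stay positive.
\textit{Ann. Appl. Probab.}, \textbf{33}. arXiv:2007.13211.

\bibitem[Bassan et~al.(2024)]{bassan}
\textsc{Bassan, M.}, \textsc{Donderwinkel, S.} and \textsc{Kolesnik, B.} (2024).
Tournament score sequences, Erd\H{o}s--Ginzburg--Ziv numbers, and the L\'evy--Khintchine method.
arXiv:2407.01441.

\bibitem[Bebeacua et~al.(2005)]{bmps}
\textsc{Bebeacua, C.}, \textsc{Mansour, T.}, \textsc{Postnikov, A.} and \textsc{Severini, S.} (2005).
On the X-rays of permutations.
\textit{Electron. Notes Discrete Math.}, \textbf{20} 193--203. arXiv:math/0506334.

\bibitem[Bowtell and Keevash(2021)]{bowtell}
\textsc{Bowtell, C.} and \textsc{Keevash, P.} (2021).
The $n$-queens problem. arXiv:2109.08083.

\bibitem[Brualdi and Fritscher(2014)]{brualdi}
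\textsc{Brualdi, R.~A.} and \textsc{Fritscher, E.} (2014).
Hankel and Toeplitz X-rays of permutations.
\textit{Linear Algebra Appl.}, \textbf{449} 350--380.

\bibitem[Brunetti et~al.(2008)]{brunetti}
\textsc{Brunetti, S.}, \textsc{Del Lungo, A.}, \textsc{Gritzmann, P.} and \textsc{de Vries, S.} (2008).
On the reconstruction of binary and permutation matrices under (binary) tomographic constraints.
\textit{Theoret. Comput. Sci.}, \textbf{406} 63--71.

\bibitem[Claesson et~al.(2023)]{claesson}
\textsc{Claesson, A.}, \textsc{Dukes, M.}, \textsc{Frankl\'in, A.~F.} and \textsc{Stef\'ansson, S.~\"O.} (2023).
Counting tournament score sequences.
\textit{Proc. Amer. Math. Soc.}, \textbf{151}. arXiv:2209.03925.

\bibitem[Davis and Schroeder(2026)]{davis}
\textsc{Davis, M.} and \textsc{Schroeder, M.~W.} (2026).
Relating tournaments and permutations with xrays. arXiv:2606.21532.

\bibitem[Denisov and Wachtel(2015)]{dw}
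\textsc{Denisov, D.} and \textsc{Wachtel, V.} (2015).
Exit times for integrated random walks.
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}, \textbf{51} 167--193. arXiv:1207.2270.

\bibitem[Diaconis and Hicks(2017)]{dh}
\textsc{Diaconis, P.} and \textsc{Hicks, A.} (2017).
Probabilizing parking functions.
\textit{Adv. in Appl. Math.}, \textbf{89} 125--155.

\bibitem[Foata and Riordan(1974)]{foata}
\textsc{Foata, D.} and \textsc{Riordan, J.} (1974).
Mappings of acyclic and parking functions.
\textit{Aequationes Math.}, \textbf{10} 10--22.

\bibitem[Glock et~al.(2023)]{glock}
\textsc{Glock, S.}, \textsc{K\"uhn, D.}, \textsc{Lo, A.} and \textsc{Osthus, D.} (2023).
The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$.
\textit{Mem. Amer. Math. Soc.}, \textbf{284}, no.~1406.

\bibitem[Gross and Wagner(1950)]{gross}
\textsc{Gross, O.} and \textsc{Wagner, R.} (1950).
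A continuous Colonel Blotto game. RAND Research Memorandum RM-408.

\bibitem[Hall(1952)]{hall}
\textsc{Hall, M., Jr.} (1952).
A combinatorial problem on abelian groups.
\textit{Proc. Amer. Math. Soc.}, \textbf{3} 584--587.

\bibitem[Kahn(1996)]{kahn}
\textsc{Kahn, J.} (1996).
A linear programming perspective on the Frankl--R\"odl--Pippenger theorem.
\textit{Random Structures Algorithms}, \textbf{8} 149--157.

\bibitem[Kolesnik(2023)]{kolesnik}
\textsc{Kolesnik, B.} (2023).
The asymptotic number of score sequences.
\textit{Combinatorica}, \textbf{43}. arXiv:2209.13563.

\bibitem[Li et~al.(2026)]{li}
\textsc{Li, B.}, \textsc{Liu, Y.} and \textsc{Yao, Y.} (2026).
Binary X-rays of doubly stochastic matrices. arXiv:2608.01442.

\bibitem[M\"uyesser and Pokrovskiy(2025)]{muyesser}
\textsc{M\"uyesser, A.} and \textsc{Pokrovskiy, A.} (2025).
A random Hall--Paige conjecture.
\textit{Invent. Math.}, \textbf{240}.

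\bibitem[Nordh(2008)]{nordh}
\textsc{Nordh, G.} (2008).
Perfect Skolem sets.
\textit{Discrete Math.}, \textbf{308} 1653--1664.

\bibitem[OEIS(2026)]{oeis}
\textsc{OEIS Foundation} (2026).
\textit{The On-Line Encyclopedia of Integer Sequences}. oeis.org.

\bibitem[Yu et~al.(2004)]{yu}
\textsc{Yu, W.}, \textsc{Hoogeveen, H.} and \textsc{Lenstra, J.~K.} (2004).
Minimizing makespan in a two-machine flow shop with delays and unit-time operations is NP-hard.
\textit{J. Sched.}, \textbf{7} 333--348.

\end{thebibliography}

\end{document}
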